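\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}

\title{Short proofs for linear methods in non-linear inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koers, Szab\'o and van der Vaart estimate the potential $f$ in the Schr\"odinger equation $\Delta u_f=2fu_f$ by putting a Gaussian prior on $\Delta u_f$. They establish posterior contraction rates for continuous and discrete data, adaptation by empirical and hierarchical Bayes, and coverage of credible sets. We give an elementary, self-contained proof of all these assertions, including the underlying results for linear inverse problems. One comparison of quadratic forms treats both types of data, and one inequality for the marginal likelihood treats both adaptive methods. The only probability inequalities used are those of Markov and Chebyshev. The proof also removes the logarithmic factor from the adaptive rate.
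\end{abstract}

\section{Introduction}
Suppose that a function $f$ on a bounded domain $\cO\subset\RR^d$ is to be estimated from the data $Y_n=u_f+n^{-1/2}\dot{\mathbb W}$, where $\dot{\mathbb W}$ is Gaussian white noise and $u_f$ solves
\begin{equation}\label{eq:pde}
\cL u_f=c(f,u_f)\ \text{ on }\cO,\qquad u_f=g\ \text{ on }\partial\cO .
\end{equation}
The operator $\cL$ is linear and $g$ is known. In the discrete version of the problem the data are the values of $u_f$ at $n$ design points, perturbed by independent standard normal errors.

The method of Koers, Szab\'o and van der Vaart \cite{KSV} applies when $f=e(\cL u_f)$ for a known map $e$. Let $K$ be the inverse of $\cL$ with zero boundary values, and let $\tilde g$ solve $\cL\tilde g=0$ with boundary values $g$. For $v=\cL u_f$ we then have $u_f=Kv+\tilde g$, so that
\begin{equation}\label{eq:lin}
\tilde Y_n:=Y_n-\tilde g=Kv+n^{-1/2}\dot{\mathbb W}.
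\end{equation}
One gives $v$ a Gaussian prior of regularity $\alpha$, forms the posterior in the linear model \eqref{eq:lin}, and takes its image under $e$ as the posterior of $f$.

The guarantees for this method come together in Theorem~4.5 of \cite{KSV}, on the Schr\"odinger equation, which we take as the main theorem of that paper. Its four parts concern contraction for fixed $\alpha$, contraction for data-driven $\alpha$, credible sets, and discrete observations. We prove all four as Theorem~\ref{thm:main} below. Two parts come out stronger. The factor $(\log n)^{3/2}(\log\log n)^{1/2}$ disappears from the adaptive rate, and discrete data require no extra condition on $\alpha$.

The passage from $v$ to $f$ is easy, and the work lies in the linear model. There contraction is also needed in norms stronger than that of $L_2$, to keep $Kv+\tilde g$ away from zero. For fixed $\alpha$ this is obtained in Appendices~F and~G of \cite{KSV} from Galerkin projections, tests, small ball probabilities and Borell's inequality, following \cite{GVY}. For data-driven $\alpha$, Appendix~H quotes from \cite{KSVZ} upper and lower bounds on the selected value, and controls the risk between them by a partition of the frequencies and an entropy argument. Coverage is quoted from \cite{KVZ}. None of these results is used here.

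For fixed $\alpha$ we bound the posterior precision from below by a diagonal operator. This controls the spread of the posterior and, because the posterior mean minimises a Tikhonov functional, also its bias. The bias argument goes back to Natterer \cite{Nat}. Direct analyses of Gaussian posteriors for non-commuting operators were given in \cite{ALS,Mat}, and our risk decomposition is the one used in \cite{Mat}. What we add is a form of the comparison in which the prior precision absorbs the discretisation error, so that discrete data need no separate statistical argument.

The main simplification concerns adaptation. We show that the marginal likelihood criterion, after a shift that is free of $\alpha$, dominates both the effective dimension of the fit and its residual sum of squares at low frequencies. These two quantities bound the posterior risk, and no upper bound on the selected $\alpha$ is needed. The lower bound on $\alpha$ that appears along the way was first proved in \cite{KSVZ}, through the derivative of the likelihood. Comparing its values instead is the approach of Rousseau and Szab\'o \cite{RS}. They obtain oracle rates without logarithmic loss in direct problems, by tests, entropy bounds and changes of measure. Giordano and Szab\'o \cite{GS} recently extended that approach to truncated priors on $f$ in non-linear problems, with rates that include logarithmic factors. We get uniformity in $\alpha$ from monotonicity alone, as in the proof of the Glivenko--Cantelli theorem and in the spirit of Kneip's ordered smoothers \cite{Kne}. Our proof of coverage is the argument of \cite{KVZ}, written out for an $\alpha$ that may depend on $n$.

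Section~\ref{sec:general} reduces statements on $f$ to statements on $v$. Section~\ref{sec:linear} proves the latter for general mildly ill-posed operators. Section~\ref{sec:schr} deduces the main theorem, and Section~\ref{sec:disc} comments on the scope of the results. Appendix~\ref{app} contains a computation with Fourier series.

\subsection{Notation}
The relations $\lesssim$ and $\asymp$ hold up to positive constants that are free of $n$ and of the running indices. The true parameters are $f_0$ and $v_0=\cL u_{f_0}$. The symbols $\Pr$, $\E$, $O_P$ and $o_P$ refer to the joint law of data generated under $v_0$ and a subsequent draw $v$ from the posterior. The posterior \emph{contracts at rate} $\epsilon_n$ in a given norm if $\|v-v_0\|=O_P(\epsilon_n)$. This is equivalent to the usual requirement that $\Pi_n(\|v-v_0\|\ge M_n\epsilon_n\mid Y_n)\to0$ in probability whenever $M_n\to\infty$.

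\section{General method}\label{sec:general}
Let $\hat v_n$ be the posterior mean. For fixed $\gamma\in(0,1)$, let $r_n$ be the $(1-\gamma)$-quantile of $\|v-\hat v_n\|_{L_2}$ under the posterior. For a constant $\delta_0>0$, the credible set of \cite{KSV} is
\begin{equation}\label{eq:cred}
C_n=\bigl\{e(v):\ \|v-\hat v_n\|_{L_2}\le r_n,\ \|K(v-\hat v_n)\|_\infty\le\delta_0\bigr\}.
\end{equation}
We need the reduction in Section~2 of that paper in the following form.

\begin{proposition}\label{prop:transfer}
Assume that, for some constant $C$,
\begin{equation}\label{eq:lip}
\|e(v)-f_0\|_{L_2}\le C\|v-v_0\|_{L_2}\qquad\text{whenever }\|K(v-v_0)\|_\infty\le2\delta_0 .
\end{equation}
\begin{itemize}
\item[(i)] If $\|v-v_0\|_{L_2}=O_P(\epsilon_n)$ and $\|K(v-v_0)\|_\infty=o_P(1)$, then $\|e(v)-f_0\|_{L_2}=O_P(\epsilon_n)$.
\item[(ii)] If $\Pr(\|\hat v_n-v_0\|_{L_2}\le r_n)\to1$ and $\|K(\hat v_n-v_0)\|_\infty=o_P(1)$, then with probability tending to one $C_n$ contains $f_0$ and has $L_2$-diameter at most $4Cr_n$.
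\end{itemize}
\end{proposition}

\begin{proof}
In (i) the bound \eqref{eq:lip} applies with probability tending to one. In (ii), with probability tending to one, $v_0$ satisfies both constraints in \eqref{eq:cred}. Then $f_0=e(v_0)\in C_n$. Any other $v$ that satisfies them has $\|v-v_0\|_{L_2}\le2r_n$ and $\|K(v-v_0)\|_\infty\le2\delta_0$, so $e(v)$ is within $2Cr_n$ of $f_0$.
\end{proof}

\section{Bayesian analysis in the linear problem}\label{sec:linear}
Fix an orthonormal basis $(h_i)$ of $L_2(\cO)$ and numbers $\rho_i\ge1$ with $\rho_i\asymp i^{1/d}$. We identify $v=\sum_iv_ih_i$ with its coefficients, and let $G^s$ be the space with norm $\|v\|_s^2=\sum_i\rho_i^{2s}v_i^2$. Under the prior of regularity $\alpha$ the coefficients are independent, with
\begin{equation}\label{eq:prior}
v_i\sim N(0,\lambda_i),\qquad \lambda_i=\tau^2\rho_i^{-d-2\alpha},
\end{equation}
where $\tau>0$ is fixed. Given a degree of ill-posedness $p\ge0$ and numbers $\kappa_i\asymp\rho_i^{-p}$, set
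\[
q_\alpha=2\alpha+2p+d,\qquad N_\alpha=n^{1/q_\alpha},\qquad
a_i=n\kappa_i^2\lambda_i\asymp\Bigl(\frac{N_\alpha}{\rho_i}\Bigr)^{q_\alpha},\qquad w_i=\frac{a_i}{1+a_i}.
\]
The signal-to-noise ratios $a_i=a_i(\alpha)$ and the weights $w_i=w_i(\alpha)$ are non-increasing in $\alpha$. We also note that
\begin{equation}\label{eq:N}
\log\frac{N_\alpha}{N_\beta}=\frac{2(\beta-\alpha)\log n}{q_\alpha q_\beta}.
\end{equation}

\begin{lemma}\label{lem:sum}
Uniformly for $(\alpha,t)$ in a compact subset of $\{\alpha\ge0,\ 0\le t<2\alpha+2p\}$, the three series
\[
\sum_i\rho_i^t\,w_i^2(1-w_i)\ \le\ \sum_i\rho_i^t\,w_i\ \le\ \sum_i\rho_i^t\log(1+a_i)
\]
are all of the exact order $N_\alpha^{t+d}$.
\end{lemma}

\begin{proof}
For $J=N_\alpha^d\ge1$ we have $\rho_i\asymp N_\alpha(i/J)^{1/d}$ and $a_i\asymp(J/i)^{q_\alpha/d}$. The terms of the first series with $J\le i\le2J$ are of order $N_\alpha^t$, which gives the lower bound. The terms of the last series are $\lesssim N_\alpha^t(1+\log(J/i))$ for $i\le J$, and $\lesssim N_\alpha^t(J/i)^{(q_\alpha-t)/d}$ for $i>J$. Since $q_\alpha-t>d$, both ranges contribute $O(N_\alpha^tJ)$.
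\end{proof}

\subsection{Smoothness scales}
We observe $X=A_nv+\xi$, where $\xi$ is standard white noise on a separable Hilbert space and $A_n$ is a linear map from $G^s$ into that space. Assume that, for some $s\ge-p$,
\begin{equation}\label{eq:link}
\|A_nv\|+\|v\|_s\asymp\sqrt n\,\|v\|_{-p}+\|v\|_s,\qquad v\in G^s .
\end{equation}
If $\|Kv\|_{L_2}\asymp\|v\|_{-p}$, then the white noise model \eqref{eq:lin} is of this type, with $A_n=\sqrt nK$ and $s=-p$. The term $\|v\|_s$ leaves room for a discretisation error.

\begin{theorem}\label{thm:fixed}
Assume \eqref{eq:link}, and use the prior \eqref{eq:prior} with deterministic $\alpha>0$. If $v_0\in G^\beta$ and $s,\delta\in[-p,\alpha\wedge\beta)$, then
\[
\E\|\hat v_n-v_0\|_\delta^2\le\E\|v-v_0\|_\delta^2\lesssim\bigl(1+\|v_0\|_\beta^2\bigr)\,n^{-2(\alpha\wedge\beta-\delta)/(2\alpha+2p+d)},
\]
with a constant that is locally uniform in $\alpha$.
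\end{theorem}

\begin{proof}
Write $A=A_n$, $N=N_\alpha$ and $\|h\|_H^2=\sum_ih_i^2/\lambda_i$, for sequences $h=(h_i)$ in $H=G^{\alpha+d/2}$. Since $\|h\|_s\lesssim\|h\|_H$, assumption \eqref{eq:link} gives
\begin{equation}\label{eq:coer}
\|Ah\|^2+\|h\|_H^2\gtrsim\sum_i\frac{1+a_i}{\lambda_i}h_i^2\gtrsim N^{2\alpha+d-2\delta}\|h\|_\delta^2,\qquad h\in H.
\end{equation}
The second step is the inequality $x^{2\alpha+d}+x^{-2p}\ge x^{2\delta}$ at $x=\rho_i/N$.

Let $\Lambda=\diag(\lambda_i)$. Under the prior $v=\Lambda^{1/2}z$ for a standard normal sequence $z$, and $X=Bz+\xi$ with $B=A\Lambda^{1/2}$. The operator $B$ is Hilbert--Schmidt on $\ell_2$, because $s<\alpha$. In its singular bases the model is a product of univariate normal models. Hence the posterior of $z$ is normal with covariance $\Gamma=(I+B^*B)^{-1}$ and mean $\Gamma B^*X$. Under $v_0$ this mean has covariance $\Gamma B^*B\Gamma\le\Gamma$. Therefore, with $\bar v=\E\hat v_n$,
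\[
\E\|v-v_0\|_\delta^2\le\|\bar v-v_0\|_\delta^2+2\sum_i\rho_i^{2\delta}\lambda_i\Gamma_{ii}.
\]
The first inequality in \eqref{eq:coer} says that $I+B^*B\gtrsim\diag(1+a_i)$. Inversion reverses the order of positive operators, so $\lambda_i\Gamma_{ii}\lesssim\lambda_i/(1+a_i)=w_i/(n\kappa_i^2)$. By Lemma~\ref{lem:sum} the series is $\lesssim N^{2\delta+2p+d}/n=N^{2\delta-2\alpha}$.

For the bias we may assume by linearity that $\|v_0\|_\beta\le1$. Let $v_N$ be the truncation of $v_0$ to the coordinates with $\rho_i\le N$. Put $b=\alpha\wedge\beta$ and $D=N^{\alpha+d/2-b}=\sqrt nN^{-p-b}\ge1$. Then $\|v_N\|_H\lesssim D$ and $\|v_N-v_0\|_t\le N^{t-b}$ for every $t\le b$, so that $\|A(v_N-v_0)\|\lesssim D$ by \eqref{eq:link}. Now $\bar v=\Lambda^{1/2}\Gamma B^*Av_0$ minimises
\[
h\mapsto\|A(h-v_0)\|^2+\|h\|_H^2
\]
over $H$. Comparison with $h=v_N$ shows that the minimum is $\lesssim D^2$. The triangle inequality gives $\|A(\bar v-v_N)\|+\|\bar v-v_N\|_H\lesssim D$, and then \eqref{eq:coer} gives $\|\bar v-v_N\|_\delta\lesssim N^{\delta-b}$. Hence $\|\bar v-v_0\|_\delta\lesssim N^{\delta-b}$. The first inequality of the theorem is Jensen's.
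\end{proof}

\subsection{Eigenbasis}
In this subsection the model is \eqref{eq:lin}, with $K^*Kh_i=\kappa_i^2h_i$ and $p>0$. Evaluating $\sqrt n\,\tilde Y_n$ at the orthonormal functions $Kh_i/\kappa_i$ gives the sufficient statistics
\[
X_i=\theta_i+Z_i,\qquad\theta_i=\sqrt n\,\kappa_iv_{0,i},
\]
with independent standard normal $Z_i$. Given $\alpha$ and the data, the variables $\sqrt n\,\kappa_iv_i$ are independent with laws $N(w_iX_i,w_i)$. The marginal likelihood of $\alpha$ is proportional to $e^{-L(\alpha)/2}$, where
\[
L(\alpha)=\sum_i\bigl[\log(1+a_i)-w_iX_i^2\bigr].
\]
Almost surely this series converges uniformly in $\alpha\ge0$, as $\sum_ia_i(0)<\infty$.

Both adaptive methods select a value $\hat\alpha$ and then draw $v$ from the posterior for that value. For \emph{empirical Bayes}, $\hat\alpha$ minimises $L$ over $[0,\log n]$. For \emph{hierarchical Bayes}, $\hat\alpha$ is drawn from the density proportional to $e^{-L(\alpha)/2}\pi(\alpha)$. Of the hyperprior density $\pi$ on $(0,\infty)$ we ask only that it be bounded away from zero on compact sets, which is implied by the condition in \cite{KSV}.

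\begin{theorem}\label{thm:adapt}
Let $v_0\in G^\beta$, with $\beta>0$, and let $-p\le\delta<\beta$. The empirical and the hierarchical Bayes posteriors contract in $G^\delta$ at rate $n^{-(\beta-\delta)/(2\beta+2p+d)}$.
\end{theorem}

\begin{proof}
Put $N=N_\beta$, $J=N^d$ and $I=\{i:\rho_i\le N\}$. Then $|I|\lesssim J$, and $v_0\in G^\beta$ implies
\begin{equation}\label{eq:truth}
\sum_{i\in I}\frac{\theta_i^2}{a_i(\beta)}=\frac1{\tau^2}\sum_{i\in I}\rho_i^{2\beta+d}v_{0,i}^2\lesssim J,
\qquad\Theta:=\sum_{i\notin I}\theta_i^2\lesssim nN^{-2p-2\beta}=J.
\end{equation}
Consider the following non-negative functions of $\alpha$:
\[
F=\sum_i\log(1+a_i),\qquad W=\sum_iw_i,\qquad S=\sum_{i\notin I}w_iX_i^2,\qquad R=\sum_{i\in I}(1-w_i)X_i^2 .
\]
The first three are non-increasing and $R$ is non-decreasing. Neither method changes if $L$ is replaced by
\[
T=L+\sum_{i\in I}X_i^2=F+R-S .
\]

\emph{Step 1: the criterion is small at $\hat\alpha$.} On the interval $[\beta-1/\log n,\beta]$ we have $T\le T^*:=F(\beta-1/\log n)+R(\beta)$. Since $\E(1-w_i)X_i^2\le1+\theta_i^2/a_i$, Lemma~\ref{lem:sum} together with \eqref{eq:N} and \eqref{eq:truth} gives $\E T^*\lesssim J$. For empirical Bayes, $T(\hat\alpha)\le T(\beta)\le T^*$ when $n$ is large. For hierarchical Bayes the interval has prior mass $\gtrsim1/\log n$, so by Bayes' formula
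\[
\Pr\bigl(T(\hat\alpha)>T^*+J\mid X\bigr)\lesssim\frac{e^{-(T^*+J)/2}}{e^{-T^*/2}/\log n}=e^{-J/2}\log n\to0 .
\]
In both cases $T(\hat\alpha)\le T^*+J=O_P(J)$ with probability tending to one.

\emph{Step 2: the criterion dominates $R$ and $W$.} We claim that there are constants $\eta,C>0$ such that, with probability tending to one,
\begin{equation}\label{eq:key}
R(\alpha)+\eta W(\alpha)\le T(\alpha)+CJ\qquad\text{for all }\alpha\ge0 .
\end{equation}
We have $\log(1+a_i)=-\log(1-w_i)\ge w_i+w_i^2/2$. Hence Lemma~\ref{lem:sum} gives $F-W\gtrsim N_\alpha^d\asymp W$ on $[0,\beta]$, and we can fix $\eta\in(0,1)$ such that $F\ge(1+4\eta)W$ there. For each $\alpha\in[0,\beta]$ we also have $\E S\le W+\Theta$ and
\[
\var S=\sum_{i\notin I}w_i^2(2+4\theta_i^2)\le2W+4\Theta\lesssim W,
\]
because $W\ge W(\beta)\asymp J$. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\Pr\bigl(S(\alpha)>(1+\eta)W(\alpha)+\Theta\bigr)\lesssim1/W(\alpha).
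\end{equation}
As $W$ is continuous, there are points $\beta=\alpha_0>\dots>\alpha_k=0$ with $W(\alpha_{j+1})\le(1+\eta)W(\alpha_j)$, where equality holds except possibly in the last step. The bounds \eqref{eq:cheb} at these points add up to $O(1/J)$, by the geometric series. Outside the union of the corresponding events, every $\alpha\in[\alpha_{j+1},\alpha_j]$ satisfies
\[
S(\alpha)\le S(\alpha_{j+1})\le(1+\eta)^2W(\alpha_j)+\Theta\le(1+3\eta)W(\alpha)+\Theta .
\]
Thus $T\ge R+\eta W-\Theta$ on $[0,\beta]$. For $\alpha>\beta$ we have $T\ge R-S$, while $S(\alpha)\le S(\beta)\lesssim J$ and $W(\alpha)\le W(\beta)\lesssim J$. This proves \eqref{eq:key}.

\emph{Step 3: the risk.} By Steps 1 and 2, both $R(\hat\alpha)$ and $W(\hat\alpha)$ are $O_P(J)$. Since $W(\alpha)\asymp N_\alpha^d$ on $[0,\beta]$, equation \eqref{eq:N} gives $(\beta-\hat\alpha)_+=O_P(1/\log n)$. It therefore suffices to work, for an arbitrary fixed $c$, on the event
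\[
R(\hat\alpha)\le cJ,\qquad\hat\alpha\ge\alpha_*:=\beta-c/\log n .
\]
With $w_i=w_i(\hat\alpha)$, write $w_iX_i-\theta_i$ as $Z_i-(1-w_i)X_i$ for $i\in I$, and as $w_iZ_i-(1-w_i)\theta_i$ for $i\notin I$. Using $\delta+p\ge0$ and $w_i\le w_i(\alpha_*)$, we find on this event
\begin{align*}
\E\bigl(\|v-v_0\|_\delta^2\mid X,\hat\alpha\bigr)
&=\sum_i\frac{\rho_i^{2\delta}}{n\kappa_i^2}\bigl[(w_iX_i-\theta_i)^2+w_i\bigr]\\
&\lesssim\frac{N^{2\delta+2p}}n\Bigl(cJ+\sum_{i\in I}Z_i^2\Bigr)+\sum_{i\notin I}\rho_i^{2\delta}v_{0,i}^2
+\frac1n\sum_i\rho_i^{2\delta+2p}w_i(\alpha_*)(1+Z_i^2).
\end{align*}
Each of the three terms has expectation $\lesssim N^{2\delta+2p+d}/n=N^{2\delta-2\beta}$. For the second this holds because $v_0\in G^\beta$. For the third it follows from Lemma~\ref{lem:sum}, since $\alpha_*\to\beta>\delta$ and $N_{\alpha_*}\asymp N$. Markov's inequality gives $\|v-v_0\|_\delta=O_P(N^{\delta-\beta})$.
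\end{proof}

We next turn to credible balls for a deterministic regularity.

\begin{theorem}\label{thm:cover}
Let $v_0\in G^\beta$ and $0<\underline\alpha<\beta$. If $c$ is sufficiently large, then for every sequence $\alpha=\alpha_n\in[\underline\alpha,\beta-c/\log n]$ we have $r_n\asymp N_\alpha^{-\alpha}$ and $\Pr(\|\hat v_n-v_0\|_{L_2}\le r_n)\to1$.
\end{theorem}

\begin{proof}
Put $N=N_\alpha$ and $\sigma_i^2=w_i/(n\kappa_i^2)$. Each of $v-\hat v_n$ and $\hat v_n-\E\hat v_n$ has independent centred normal coordinates, with variances $\sigma_i^2$ and $w_i\sigma_i^2$, respectively. The first is independent of the data, so $r_n$ is deterministic. The squared norms have means $V=\sum_i\sigma_i^2$ and $U=\sum_iw_i\sigma_i^2$, and Lemma~\ref{lem:sum} with $t=2p$ gives $V\asymp V-U\asymp N^{-2\alpha}$. From $w_i\lesssim(N/\rho_i)^{2p}$ we get $\sup_i\sigma_i^2\lesssim N^{-2\alpha-d}$. Hence both squared norms have variance at most $2V\sup_i\sigma_i^2=o(V^2)$. By Chebyshev's inequality,
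\[
r_n=\sqrt V+o(N^{-\alpha}),\qquad\|\hat v_n-\E\hat v_n\|_{L_2}=\sqrt U+o_P(N^{-\alpha}).
\]
Moreover $\sqrt V-\sqrt U\ge\eta N^{-\alpha}$, for an $\eta>0$ that does not depend on $c$.

It remains to fit the bias into this gap. For $b=\beta\wedge(\alpha+d)$ we have $1-w_i\lesssim1\wedge(\rho_i/N)^{q_\alpha}\le(\rho_i/N)^b$. The coordinates of $v_0-\E\hat v_n$ are $(1-w_i)v_{0,i}$, so
\[
N^\alpha\|\E\hat v_n-v_0\|_{L_2}\lesssim N^{\alpha-b}\|v_0\|_\beta\le\bigl(e^{-c/q_\beta}\vee N^{-d}\bigr)\|v_0\|_\beta,
\]
again with a constant free of $c$. For large $c$ and $n$ the left side is below $\eta/2$.
\end{proof}

\subsection{Discrete observations}\label{sec:discrete}
For design points $x_1,\dots,x_n$, let $\|u\|_{\LL_n}^2=n^{-1}\sum_ju(x_j)^2$. After subtraction of $\tilde g$, the data are $A_nv+\xi$ in $\RR^n$, where $A_nv=(Kv(x_j))_j$ has norm $\sqrt n\|Kv\|_{\LL_n}$. Suppose that $\|Kv\|_{L_2}\asymp\|v\|_{-p}$ and that, for some numbers $c_n\asymp1$,
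\begin{equation}\label{eq:samp}
\bigl|c_n\|Kv\|_{\LL_n}-\|Kv\|_{L_2}\bigr|\lesssim n^{-1/2}\|v\|_s,\qquad v\in G^s .
\end{equation}
Multiplication by $\sqrt n$ gives \eqref{eq:link}, so Theorem~\ref{thm:fixed} applies as it stands.

\section{Schr\"odinger equation}\label{sec:schr}
Let $\cO=(0,1)^d$, and let \eqref{eq:pde} be the equation $\Delta u_f=2fu_f$. Then $K$ is the inverse Dirichlet Laplacian and $\tilde g$ is the harmonic extension of $g$. The solution map is
\[
e(v)=\frac v{2(Kv+\tilde g)}
\]
if $Kv+\tilde g$ has positive essential infimum, and $e(v)=0$ otherwise.

The functions $2^{d/2}\prod_{j=1}^d\sin(\pi k_jx_j)$, for $k\in\NN^d$, form an orthonormal eigenbasis of $K$, with eigenvalues $-(\pi|k|)^{-2}$. List them as $h_1,h_2,\dots$ by increasing $|k|$, and write $Kh_i=-\kappa_ih_i$. For $r\ge\sqrt d$ the number of $k\in\NN^d$ with $|k|\le r$ is of order $r^d$. Hence $\kappa_i\asymp i^{-2/d}$ and $p=2$. In \cite{KSV} the prior variances are given both as $i^{-1-2\alpha/d}$ and as $\kappa_i^{d/2+\alpha}$. The choices $\rho_i=i^{1/d}$ and $\rho_i=\kappa_i^{-1/2}$ in \eqref{eq:prior} cover these two versions.

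The basis is uniformly bounded, so the Cauchy--Schwarz inequality gives $\|u\|_\infty\lesssim\sum_i|u_i|\lesssim\|u\|_t$ for $t>d/2$. In particular
\begin{equation}\label{eq:embed}
\|Kv\|_\infty\lesssim\|Kv\|_{\delta+2}\asymp\|v\|_\delta,\qquad\delta>d/2-2 .
\end{equation}
For discrete data we use the design of \cite{KSV}, which consists of the $n=m^d$ points $2j/(2m+1)$ with $j\in\{1,\dots,m\}^d$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:alias}
For this design, $c_n=(2m/(2m+1))^{d/2}$ and $t>d/2$,
\[
\bigl|c_n\|u\|_{\LL_n}-\|u\|_{L_2}\bigr|\lesssim n^{-t/d}\|u\|_t,\qquad u\in G^t .
\]
\end{lemma}

\begin{theorem}\label{thm:main}
Let $v_0=\Delta u_{f_0}$ belong to $G^\beta$ for some $\beta>d/2$, and let $\inf_xu_{f_0}(x)>2\delta_0>0$. Parts (i)--(iii) concern the white noise model.
\begin{itemize}
\item[(i)] For fixed $\alpha>0$ with $\alpha\wedge\beta+2>d/2$, the posterior of $f$ contracts to $f_0$ in $L_2$ at rate $n^{-(\alpha\wedge\beta)/(2\alpha+4+d)}$.
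\item[(ii)] The empirical and the hierarchical Bayes posteriors of $f$ contract to $f_0$ in $L_2$ at rate $n^{-\beta/(2\beta+4+d)}$.
\item[(iii)] For $\alpha=\beta-c/\log n$ with $c$ sufficiently large, the set \eqref{eq:cred} satisfies $\Pr(f_0\in C_n)\to1$, and its $L_2$-diameter is $O_P(n^{-\beta/(2\beta+4+d)})$.
\item[(iv)] Assertion (i) also holds for discrete observations. In particular, it holds for these observations for every fixed $\alpha>d/2$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\beta>d/2$, the functions $v_0$ and $f_0=v_0/(2u_{f_0})$ are bounded. If $\|K(v-v_0)\|_\infty\le2\delta_0$, then $Kv+\tilde g=u_{f_0}+K(v-v_0)\ge\inf u_{f_0}-2\delta_0>0$, and
\[
e(v)-f_0=\frac{(v-v_0)-2f_0K(v-v_0)}{2(Kv+\tilde g)} .
\]
As $K$ is bounded on $L_2$, this proves \eqref{eq:lip}. Fix $\delta>(d/2-2)_+$, with $\delta<\alpha\wedge\beta$ in (i) and (iv), and with $\delta<\beta$ in (ii) and (iii).

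By Proposition~\ref{prop:transfer}(i) and \eqref{eq:embed}, a rate for $v$ in $G^0=L_2$ passes to $f$ as soon as $\|v-v_0\|_\delta=o_P(1)$. Thus (i) follows from Theorem~\ref{thm:fixed} and (ii) from Theorem~\ref{thm:adapt}, each applied in $G^0$ and in $G^\delta$. Lemma~\ref{lem:alias} with $u=Kv$ and $t=\delta+2>d/2$ gives \eqref{eq:samp} with $s=\delta$, so Theorem~\ref{thm:fixed} also yields (iv).

In (iii), Theorem~\ref{thm:fixed} and \eqref{eq:embed} give $\|K(\hat v_n-v_0)\|_\infty=o_P(1)$. Theorem~\ref{thm:cover} with $\underline\alpha=\beta/2$ gives the other hypothesis of Proposition~\ref{prop:transfer}(ii). Finally $r_n^2\asymp N_\alpha^{-2\alpha}=N_\alpha^{4+d}/n\asymp N_\beta^{-2\beta}$, by \eqref{eq:N}.
\end{proof}

\section{Discussion}\label{sec:disc}
Section~\ref{sec:linear} does not use the form of the differential equation. Theorems~\ref{thm:fixed} and~\ref{thm:adapt} give the rates of Theorems~3.1(i) and~3.2(i) of \cite{KSV} over the whole range of $\delta$ stated there, the latter without its logarithmic factor. The uniform consistency in parts (ii) of those theorems follows from any embedding of the type \eqref{eq:embed}. The heat, Darcy and Volterra examples of \cite{KSV} combine these rates with stability estimates for the respective equations, which we have not revisited.

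Two further statements of \cite{KSV} are not needed for the main theorem and are not reproved here. One is the coverage of adaptive credible balls under a polished tail condition, which is quoted there from earlier work. The other is the abstract formulation of the discrete model through interpolation spaces, for which we have substituted condition \eqref{eq:link}.

\appendix
\section{Complements for the Schr\"odinger equation}\label{app}
The following is the classical aliasing argument, which is also used in \cite{Rei,KSV}.

\begin{proof}[Proof of Lemma~\ref{lem:alias}]
The sine series of $u$ converges absolutely, and extends $u$ to a function that is odd and $2$-periodic in each variable. Write it as $u(x)=\sum_{k\in\ZZ^d}b_ke^{\mathrm i\pi k\cdot x}$. Then $\sum_k|b_k|^2=\|u\|_{L_2}^2$ and $\sum_k|k|^{2t}|b_k|^2\asymp\|u\|_t^2$.

Let $M=2m+1$ and $Q=\{-m,\dots,m\}^d$. Define $\bar b_k=\sum_{r\in\ZZ^d}b_{k+Mr}$ for $k\in Q$, and $\bar b_k=0$ otherwise. Oddness and Parseval's identity on $(\ZZ/M\ZZ)^d$ give
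\[
c_n^2\|u\|_{\LL_n}^2=M^{-d}\sum_{j\in Q}u(2j/M)^2=\sum_k|\bar b_k|^2 .
\]
The left side of the lemma is therefore at most $\|\bar b-b\|_{\ell_2}$. For $k\in Q$ we have $|k+Mr|\ge m|r|$, and hence $\sum_{r\ne0}|k+Mr|^{-2t}\lesssim m^{-2t}$, because $2t>d$. By the Cauchy--Schwarz inequality,
\[
\|\bar b-b\|_{\ell_2}^2=\sum_{k\in Q}\Bigl|\sum_{r\ne0}b_{k+Mr}\Bigr|^2+\sum_{k\notin Q}|b_k|^2
\lesssim m^{-2t}\sum_{k\notin Q}|k|^{2t}|b_k|^2\lesssim n^{-2t/d}\|u\|_t^2 .\qedhere
\]
\end{proof}

\end{document}
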